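# A short proof that pure t-motives are almost strictly pure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Maurischat proved that, after a finite field extension, every pure Anderson $t$-module is isomorphic to an almost strictly pure one. It is isomorphic to a strictly pure one, after such an extension, exactly when the reciprocal of its weight is an integer. We give a short proof using only the definitions and semilinear algebra. The required basis is read off from a maximal Frobenius-stable subspace that meets the motive trivially. We also show that the field extension can be taken separable, and that it cannot always be omitted.

## 1. Introduction

### Definitions

Let $K\supseteq\mathbb F_q$ be a field and $k$ an algebraic closure of $K$. Let $K\{\tau\}$ be the skew polynomial ring with $\tau c=c^q\tau$. An *abelian $t$-motive* over $K$ is a left $K\{\tau\}[t]$-module $M$ that is free of finite rank $d$ over $K\{\tau\}$ and free of finite rank $r$ over $K[t]$. It also satisfies a nilpotence condition, which we do not need. We assume $M\neq0$. For an extension $L/K$, put $M_L=L\otimes_KM$, with diagonal action of $\tau$.

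Put
$$V=k((1/t))\otimes_{K[t]}M.$$
Here too $\tau$ acts diagonally, raising the coefficients of a Laurent series to the $q$-th power. A *lattice* is a finitely generated $k[[1/t]]$-submodule that spans $V$. Following Anderson [1], $M$ is *pure of weight $u/v$* if $u,v$ are positive integers and
$$t^u\Lambda=\tau^v\Lambda\qquad\text{for some lattice }\Lambda .$$

Let $\kappa$ be a $K\{\tau\}$-basis of $M$, written as a column. For $n\ge1$ write
$$t^n\kappa=(D_0+D_1\tau+\dots+D_s\tau^s)\kappa,\qquad D_i\in\operatorname{Mat}_d(K),\quad D_s\ne0 .$$
Following Namoijam and Papanikolas [9], $M$ is *almost strictly pure* in the basis $\kappa$ if the top coefficient $D_s$ is invertible for some $n$. It is *strictly pure* in this basis if that holds for $n=1$.

The motive of an abelian $t$-module $\phi$ has a basis $\varepsilon$ with $t\varepsilon=\phi_t\varepsilon$. The three notions of purity are applied to $\phi$ through this motive and this basis. A change of basis $\kappa=U\varepsilon$ replaces $\phi$ by the isomorphic $t$-module $U\phi U^{-1}$.

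### The theorem

**Theorem 1** (Chen–Maurischat [2]). *Let $M$ be a pure $t$-motive over $K$ of weight $w=a/b$, where $a,b$ are coprime positive integers.*

1. *There are a finite extension $L/K$ and an $L\{\tau\}$-basis $\kappa$ of $M_L$ such that*
$$t^a\kappa=(D_0+D_1\tau+\dots+D_b\tau^b)\kappa,\qquad D_b\in \operatorname{GL}_d(L).$$
2. *Suppose that, over some extension of $K$ and in some basis, the matrix of $t^n$ has degree $s$ and invertible top coefficient. Then $n/s=w$.*

*Thus every pure $t$-module is isomorphic over a finite extension to an almost strictly pure one. The latter can be chosen strictly pure if and only if $1/w\in\mathbb Z$.*

If $K$ is algebraically closed, then $L=K$. So this statement contains Theorem 5.3, Corollary 5.4 and Theorem 5.5 of [2]. It also identifies the least possible exponent $n$ as the numerator $a$ of the weight.

### Previous work

Almost strictly pure $t$-modules are pure [9]. Lucas [6] showed that the converse fails if the basis is fixed. The converse up to isomorphism and field extension is due to Chen and Maurischat, and theirs is the only earlier proof I know. Besides Lang's theorem, it has four ingredients:

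- Maurischat's comparison of the $1/t$-adic and $\tau^{-1}$-adic completions of $M$ and of their lattices [7, Proposition 7.8];
- a noncommutative Birkhoff factorization over skew Laurent series [2, Theorem 3.1];
- a normal form under conjugation by unipotent matrices with prescribed degree bounds [2, Theorem 3.5];
- for strict purity, a result of Hartl and Juschka on the choice of lattice [4, Proposition 2.3.11].

### What is new

The proof in Section 2 uses none of these four ingredients, and no skew power series. Its one tool is the linear case of Lang's theorem, for which we include a one-paragraph proof.

The idea is to take a $k$-subspace $N\subset V$ that contains a lattice and is maximal subject to
$$t^aN=\tau^bN,\qquad N\subseteq\tau N,\qquad M_k\cap N=0 .$$
Any $k$-basis of $M_k\cap\tau N$ then has the required form. We do not ask $N$ to be a $k[[1/t]]$-module. This is what allows us to enlarge it one vector at a time.

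Two auxiliary devices are borrowed. Summing translates of a lattice is standard, and appears in [2, Corollary 5.2]. Reading a $k\{\tau\}$-basis off a chain of subspaces is modelled on Drinfeld's correspondence between elliptic sheaves and Drinfeld modules [3, 8].

Section 3 contains two complements that are not needed for Theorem 1. The extension $L/K$ can be chosen separable, and it cannot always be chosen trivial. The question of when an extension is needed was raised in [2, Remark 5.6].

## 2. Proof of Theorem 1

The following classical lemma is Lang's theorem [5] for the general linear group.

**Lemma 2.** *Let $Q>1$ be a power of $q$ and let $E$ be a finite-dimensional $k$-vector space. Let $F:E\to E$ be an additive bijection with $F(cx)=c^QF(x)$ for $c\in k$. Then $E$ is spanned by vectors fixed by $F$.*

*Proof.* Let $x\ne0$. Take $n$ maximal such that $x,\dots,F^{n-1}x$ are independent, and write $F^nx=\sum_{i<n}c_iF^ix$. Then $c_0\neq0$, because $Fx,\dots,F^nx$ are independent. Define polynomials in $Z$ by $P_0=c_0Z^Q$ and $P_i=P_{i-1}^Q+c_iZ^Q$, so that $\deg P_i=Q^{i+1}$. The polynomial $P_{n-1}-Z$ has derivative $-1$, so it has $Q^n$ distinct roots. For each root $z$, the recursion shows that
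$$P_0(z)x+\dots+P_{n-2}(z)F^{n-2}x+zF^{n-1}x$$
is fixed by $F$. The polynomials $P_0,\dots,P_{n-2},Z$ have distinct degrees less than $Q^n$, so no nontrivial linear combination of them vanishes at all the roots. Hence these fixed vectors span $kx+\dots+kF^{n-1}x$, which contains $x$. ∎

In Steps 1–3 we assume $K=k$, and regard $M$ as a subspace of $V$.

The image $\tau V$ is a $k((1/t))$-subspace containing the lattice $\tau^v\Lambda=t^u\Lambda$. So the semilinear map $\tau$ is surjective on $V$, and hence bijective. It takes lattices to lattices and $k$-subspaces to $k$-subspaces.

A $k[t]$-basis identifies $M$ with $k[t]^r$ and $V$ with $M\oplus t^{-1}k[[1/t]]^r$. Every lattice $\Lambda'$ lies between two $t$-power multiples of $k[[1/t]]^r$. Therefore nested lattices have finite-dimensional quotient over $k$, and
$$\dim_kV/(M+\Lambda')<\infty,\qquad M\cap t^{-m}\Lambda'=0\ \text{ for } m\gg0,\qquad \bigcup_mt^m\Lambda'=V. \tag{1}$$

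Put $F=t^{-a}\tau^b$. This is a bijection of $V$ commuting with $t$ and $\tau$. Call a $k$-subspace $N\subseteq V$ *admissible* if
$$FN=N,\qquad N\subseteq\tau N,\qquad M\cap N=0 .$$

### Step 1. There is an admissible lattice

Write $(u,v)=(ea,eb)$, so that $F^e\Lambda=\Lambda$. The lattices
$$\Lambda_1=\sum_{i=0}^{e-1}F^i\Lambda,\qquad \Lambda_2=\sum_{j=0}^{b-1}\tau^j\Lambda_1$$
satisfy $F\Lambda_1=\Lambda_1$ and $F\Lambda_2=\Lambda_2$. Since $\Lambda_1\subseteq t^a\Lambda_1=\tau^b\Lambda_1$, we have $\Lambda_2\subseteq\tau\Lambda_2$. By (1), the lattice $N_0=t^{-m}\Lambda_2$ is admissible for large $m$.

### Step 2. Enlarge it as far as possible

If $N\supseteq N_0$ is admissible, then $N/N_0$ embeds in the finite-dimensional space $V/(M+N_0)$. So we may fix a maximal admissible subspace $N\supseteq N_0$. We claim that
$$\tau N\subseteq M+N. \tag{2}$$

The space $\tau N/N$ is finite-dimensional, because $N/N_0$ and $\tau N_0/N_0$ are. The map $F$ acts bijectively on it, so by Lemma 2 it is spanned by $F$-fixed vectors. If (2) fails, there is therefore an $x\in\tau N$ with
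$$Fx\equiv x\pmod N,\qquad x\notin M+N .$$
Put $N'=N+kx$. The first condition gives $FN'=N'$, and the second gives $M\cap N'=0$. Also $N'\subseteq\tau N\subseteq\tau N'$. So $N'$ is admissible and strictly larger than $N$. This contradiction proves (2).

### Step 3. Read off the basis

Let $W=M\cap\tau N$. By (2) and admissibility, $\tau N=N\oplus W$. Applying $\tau$ repeatedly gives
$$\tau^nN=N\oplus W\oplus\tau W\oplus\dots\oplus\tau^{n-1}W .$$
Every $\tau^iW$ lies in $M$, and $M\cap N=0$. Hence
$$M\cap\tau^nN=W\oplus\tau W\oplus\dots\oplus\tau^{n-1}W. \tag{3}$$
The spaces $\tau^nN$ exhaust $V$, because $\tau^{bm}N=t^{am}N\supseteq t^{am}N_0$. Thus $M=\bigoplus_{i\ge0}\tau^iW$. In other words, any $k$-basis $\kappa$ of $W$ is a $k\{\tau\}$-basis of $M$. By (3), $M\cap\tau^nN$ consists of the elements of $\tau$-degree less than $n$ in this basis.

Let $c\in k^d$ be a nonzero row vector. Then $c\kappa\in\tau N\setminus N$. Since $t^aN=\tau^bN$, it follows that
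$$t^ac\kappa\in\tau^{b+1}N\setminus\tau^bN .$$
So $t^ac\kappa$ has degree exactly $b$. This says that $t^a\kappa=(D_0+\dots+D_b\tau^b)\kappa$, with $cD_b\ne0$ for all $c\neq0$. Hence $D_b$ is invertible, and part 1 holds over $k$.

### Step 4. Arbitrary fields

Let $K$ be arbitrary and let $\varepsilon$ be a $K\{\tau\}$-basis of $M$. Steps 1–3 give a basis $\kappa=U\varepsilon$ of $M_k$, with $U\in\operatorname{GL}_d(k\{\tau\})$. The coefficients of $U$ and $U^{-1}$ generate a finite extension $L/K$, and $\kappa$ is a basis of $M_L$. This proves part 1.

### Step 5. The converse

Suppose that, over an extension $L$, the matrix $D$ of $t^n$ in some basis has degree $s$ and invertible top coefficient $D_s$. Identify $M_L$ with the row vectors over $L\{\tau\}$, so that $t^nx=xD$.

If $x$ has leading term $c\tau^m$, then $xD$ has leading term $cD_s^{(m)}\tau^{m+s}$. Here $D_s^{(m)}$ is the invertible matrix obtained by raising the entries of $D_s$ to the power $q^m$. By division with remainder, each class in $M_L/t^nM_L$ therefore has a unique representative of degree less than $s$. Hence
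$$sd=\dim_LM_L/t^nM_L=nr,$$
so $n/s=d/r$. Applied to the basis of part 1, this gives $a/b=d/r$ as well. Part 2 follows.

Finally, if $1/w\in\mathbb Z$, then $a=1$ and $M_L$ is strictly pure in the basis of part 1. Conversely, strict purity in any basis gives $1/w=s\in\mathbb Z$ by part 2. This completes the proof of Theorem 1. ∎

## 3. Two complements on the field extension

**Proposition 3.** *In Theorem 1, the extension $L/K$ can be chosen separable.*

*Proof.* In Step 4, the constant term $U_0$ of $U$ is invertible. Replacing $\kappa$ by $U_0^{-1}\kappa$, which is another $k$-basis of $W$, we may assume $U_0=I$. Define $L$ as in Step 4. A finite extension $L/K$ is separable if every $K$-derivation $\delta:L\to L$ is zero. We check this condition.

Let $\delta$ act coefficientwise on matrices over $L\{\tau\}$. Since $\delta$ kills $q$-th powers,
$$\delta(AB)=\delta(A)B+A_0\,\delta(B),$$
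where $A_0$ is the constant term of $A$. Let $P$ and $D$ be the matrices of $t^a$ in the bases $\varepsilon$ and $\kappa$. Then $UP=DU$ and $\delta(P)=0$. Applying $\delta$ and putting $X=\delta(U)U^{-1}$, we obtain
$$XD=\delta(D)+D_0X .$$
The constant term of $X$ is zero. So if $X\neq0$, its degree $m$ is at least $1$. The left side then has degree $m+b$, because $D_b$ is invertible. The right side has degree at most $\max(b,m)$, which is a contradiction.

Hence $\delta(U)=0$. Applying $\delta$ to $UU^{-1}=I$ gives $\delta(U^{-1})=0$. So $\delta$ kills the generators of $L$ over $K$, and $\delta=0$. ∎

The next example is a variant of those in [6] and [2, Example 7.2]. The new assertion is that no basis defined over $K$ works.

**Proposition 4.** *Let $K=\mathbb F_q(\theta)$ be a rational function field. The $t$-module given by*
$$\phi_t=\begin{pmatrix}\theta+\tau&0\\ \theta^{-1}\tau^2&\theta+\tau\end{pmatrix}$$
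*is pure of weight $1$, but is not isomorphic over $K$ to an almost strictly pure $t$-module.*

*Proof.* Let $\varepsilon_1,\varepsilon_2$ be the standard basis of its motive $M$. This motive is an extension of the Carlitz motive by itself, so $\varepsilon_1,\varepsilon_2$ is also a $K[t]$-basis. Choose $y\in k$ with $y^q-y=\theta^{-1}$, and put $\varepsilon_2'=\varepsilon_2+y\tau\varepsilon_1$. Then
$$(t-\theta)\varepsilon_1=\tau\varepsilon_1,\qquad (t-\theta)\varepsilon_2'=\tau\varepsilon_2'+(\theta^q-\theta)y\,\tau\varepsilon_1 .$$
So the lattice $\Lambda$ spanned by $\varepsilon_1,\varepsilon_2'$ satisfies $t\Lambda=\tau\Lambda$, and $M$ is pure of weight $1$.

Suppose that the matrix of $t^n$ has invertible top coefficient in a $K\{\tau\}$-basis $\kappa$. By Theorem 1, this matrix has degree $n$. For elements of $M$, let $\deg$ denote the $\tau$-degree in the basis $\kappa$. Choose $f=\sum f_i\tau^i\in K\{\tau\}$ so that $x=\varepsilon_2+f\varepsilon_1$ has minimal degree.

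We claim that $\deg x\le\deg\varepsilon_1$. Otherwise $j=\deg x-\deg\varepsilon_1>0$. By minimality, the leading coefficient vectors of $x$ and $\tau^j\varepsilon_1$ are linearly independent. They remain so under simultaneous Frobenius twists. Hence $\deg(gx+h\varepsilon_1)\ge\deg x>0$ for all $g,h\in K\{\tau\}$ with $g\ne0$. Both members of $\kappa$ have degree $0$, so both lie in $K\{\tau\}\varepsilon_1$. This is impossible, and the claim follows.

Put $C=(\theta+\tau)^n$. Then $t^n\varepsilon_1=C\varepsilon_1$ and $t^n\varepsilon_2=B\varepsilon_1+C\varepsilon_2$, where
$$B=\sum_{i=0}^{n-1}(\theta+\tau)^i\,\theta^{-1}\tau^2\,(\theta+\tau)^{n-1-i}.$$
The polynomial $B$ has degree $n+1$ and leading coefficient $\gamma=\sum_{i=0}^{n-1}\theta^{-q^i}$. By the claim, the element
$$t^nx-Cx=(B+fC-Cf)\varepsilon_1$$
has degree at most $n+\deg\varepsilon_1$. Thus $B+fC-Cf$ has degree at most $n$. The vanishing of its coefficients of $\tau^{n+i}$, for $i\ge1$, gives
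$$f_i^{q^n}-f_i\in\mathbb F_q[\theta][f_{i+1},f_{i+2},\dots]\qquad(i\ge2),$$
$$f_1^{q^n}-f_1-\gamma\in\mathbb F_q[\theta][f_2,f_3,\dots].$$

Since $\mathbb F_q[\theta]$ is integrally closed, descending induction gives $f_i\in\mathbb F_q[\theta]$ for all $i\ge2$. So $f_1^{q^n}-f_1$ has a pole of order exactly $q^{n-1}$ at $\theta=0$. But for $f_1\in K$, every pole of $f_1^{q^n}-f_1$ has order divisible by $q^n$. This is a contradiction. ∎
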